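\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\title[Degree of irrationality of abelian surfaces]{The degree of irrationality of abelian surfaces\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree of irrationality of a complex abelian surface is three or four. Huang, Jiang and Yang showed that it is three exactly when the surface has a polarization of type $(1,d)$ with $d$ dividing $6$.

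In this paper we determine the degree of irrationality of every abelian surface over an algebraically closed field of positive characteristic. The complex criterion holds with exactly two exceptions. A supersingular abelian surface in characteristic two has degree of irrationality two. The product of an ordinary and a supersingular elliptic curve in characteristic three has degree of irrationality four, although it is principally polarized.
\end{abstract}

\maketitle

\section{Introduction}

The degree of irrationality $\irr(S)$ of a surface $S$ is the least degree of a dominant rational map $S\dashrightarrow\PP^2$. It generalizes the gonality of a curve, and it is known for few classes of surfaces (see the survey \cite{CM}). Here we consider abelian surfaces $A$ over an algebraically closed field $k$ of characteristic $p>0$.

Over $\CC$ the answer was reached in several steps. Alzati and Pirola \cite{AP} proved $\irr(A)\ge 3$. Tokunaga and Yoshihara \cite{TY} showed that equality holds if $A$ contains a smooth curve of genus three. Chen \cite{Chen} and Chen and Stapleton \cite{CS} proved $\irr(A)\le 4$. Martin \cite{Martin} found the first surfaces with $\irr(A)=4$, among them the very general $(1,d)$-polarized ones with $d\nmid 6$. Maps of degree three were then constructed by Moretti \cite{Moretti} for the very general $(1,6)$-polarized surface and by Lee \cite{Lee} for products of elliptic curves. Independently of \cite{Lee}, Huang, Jiang and Yang \cite{HJY} proved that a complex abelian surface has $\irr(A)=3$ if and only if it satisfies the following condition:
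\begin{enumerate}
\item[$(*)$] $A$ carries an ample divisor $L$ with $L^2\in\{2,4,6,12\}$.
\end{enumerate}

Much less was known for $p>0$. The construction of \cite{Moretti} does not depend on the characteristic. Shioda \cite{Shioda} and Katsura \cite{Katsura} found that the Kummer surface of a supersingular abelian surface is rational when $p=2$, which gives case (a) below. In this paper we settle all the remaining cases.

\begin{thm}[{cf.\ Propositions \ref{prop:necessary}, \ref{prop:four}, \ref{prop:three} and \ref{prop:exception}}]\label{thm:main}
Let $A$ be an abelian surface over an algebraically closed field of characteristic $p>0$.
\begin{enumerate}[\upshape (a)]
\item If $p=2$ and $A$ is supersingular, then $\irr(A)=2$.
\item If $p=3$ and $A$ is isomorphic to the product of an ordinary and a supersingular elliptic curve, then $\irr(A)=4$.
\item In all other cases, $\irr(A)=3$ if $A$ satisfies $(*)$, and $\irr(A)=4$ if it does not.
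\end{enumerate}
\end{thm}

The surfaces in case (b) satisfy $(*)$, so the complex criterion is false in characteristic three. The reason is that maps to $\PP^2$ need not specialize. By \cite[Theorem~B]{CS} the special fiber maps with no larger degree to a ruled surface, but this surface may be ruled over an elliptic curve. We study the limit of the Galois closure of a triple cover. We show that an elliptic base occurs only if $A$ contains elliptic curves $E,E'$ with $EE'\in\{1,2\}$, and we treat these surfaces directly. In case (b) we use adjunction on the target to reduce an arbitrary map of degree three to two explicit pencils, and we exclude both.

Condition $(*)$ is preserved under specialization. Hence the degree of irrationality cannot increase under specialization in a family of complex abelian surfaces. Theorem~\ref{thm:main} shows that this is special to characteristic zero.

\begin{cor}[{cf.\ Remark \ref{rem:jump}}]\label{cor:jump}
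There are smooth projective families of abelian surfaces, both over a curve in characteristic three and over $\mathbb{Z}_{(3)}$, whose geometric generic fiber has degree of irrationality three and which have a geometric special fiber of degree of irrationality four.
\end{cor}

We allow inseparable maps in the definition of $\irr(A)$. By Lemma~\ref{lem:two} this can matter only for maps of degree four in characteristic two. We do not know the answer to the following.

\begin{que}
Does every abelian surface in characteristic two admit a separable rational map to $\PP^2$ of degree at most four?
\end{que}

\medskip
\paragraph{\textbf{Notation and conventions}}
Rational maps between surfaces are dominant. Numerical equivalence is denoted by $\equiv$. We fix a prime $\ell\ne p$ and write $H^2(V)$ for $H^2_{\text{\'et}}(V,\QQ_\ell(1))$. A ruling is a fibration over $\PP^1$ whose general fiber is a smooth rational curve. The genus of a regular projective curve over $k(t)$ is its arithmetic genus.

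\section{Triple covers and the N\'eron--Severi lattice}\label{sec:triple}

\begin{lem}\label{lem:two}
A rational map $A\dashrightarrow\PP^2$ of degree at most three is separable and is not birational. A map of degree two exists if and only if $p=2$ and $A$ is supersingular.
\end{lem}
\begin{proof}
If the map were birational or purely inseparable, then $A$ would be unirational, which is impossible. A map of degree two is therefore the quotient by an involution $\sigma$ of $A$. The map $x\mapsto x+\sigma(x)$ factors through $\PP^2$, so it is constant. Thus $\sigma$ is conjugate to $-1$ by a translation. The surface $A/\pm1$ is rational if $p=2$ and $A$ is supersingular, and it is birational to a K3 surface otherwise \cite{Katsura,Shioda}.
\end{proof}

Now let $\varphi\colon A\dashrightarrow\PP^2$ have degree three. The following notation and Lemma~\ref{lem:trace} are valid in characteristic zero as well.

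The fibers of $\varphi$ define a rational map from $\PP^2$ to $\mathrm{Hilb}^3(A)$. Let $Y\to\PP^2$ be a sequence of blowups which resolves it.
\begin{enumerate}[\upshape (1)]
\item Let $\overline X$ be the normalization of $Y$ in $k(A)$. It is the normalization of the universal family over $Y$, so it has a birational morphism to $A$. Let $X$ be a resolution of $\overline X$, with induced morphisms $\rho\colon X\to A$ and $h\colon X\to Y$.
\item Let $\tilde h\colon Z\to Y$ be the normalization of $Y$ in the complement of the diagonal factor of $k(A)\otimes_{k(Y)}k(A)$. A general point of $Z$ is an ordered fiber of $\varphi$, and $Z$ has two components if $\varphi$ is cyclic. The group $\mathrm{S}_3$ acts on $Z$ with quotient $Y$, and it permutes three morphisms $x_1,x_2,x_3\colon Z\to A$ of degree two. Their sum factors through $Y$, so it is constant. After a translation we may assume
\begin{equation}\label{eq:sum}
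x_1+x_2+x_3=0.
\end{equation}
\item For $\alpha$ in $H^2(A)$ or in $\NS(A)_\RR$, set
\[
\alpha_Y:=h_*\rho^*\alpha,\qquad N(\alpha):=\rho_*h^*\alpha_Y.
\]
Then $N(\alpha)\beta=\alpha_Y\beta_Y$. Let $e_0,\dots,e_n$ be the standard orthogonal basis of $\Pic(Y)$, with $e_0$ the pullback of a line, and put $L_j:=\rho_*h^*e_j$. Since the $e_j$ also form a basis of $H^2(Y)$,
\begin{equation}\label{eq:N}
N(\alpha)=(\alpha L_0)L_0-\sum_{j\ge1}(\alpha L_j)L_j.
\end{equation}
\end{enumerate}

Over $\CC$, statement (b) below is due to Martin \cite{Martin}, who derived it from Mumford's theorem on zero-cycles. We derive it from \eqref{eq:sum}.

\begin{lem}\label{lem:trace}
The following hold.
\begin{enumerate}[\upshape (a)]
\item $\tilde h^*\alpha_Y=\sum_ix_i^*\alpha$ and $x_1^*\alpha\cdot x_2^*\beta=\alpha_Y\beta_Y-\alpha\beta$ for $\alpha,\beta\in H^2(A)$.
\item $\tr N=L_0^2-\sum_{j\ge1}L_j^2=12$.
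\item $\alpha_Y^2\ge3\alpha^2$ for $\alpha\in\NS(A)_\RR$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The class $\sum_ix_i^*\alpha$ is $\mathrm{S}_3$-invariant, so it equals $\tilde h^*\gamma$ for some $\gamma\in H^2(Y)$. For any $\gamma'\in H^2(Y)$ we have
\[
6\gamma\gamma'=3x_1^*\alpha\cdot\tilde h^*\gamma'=6\rho^*\alpha\cdot h^*\gamma'.
\]
Hence $\gamma=\alpha_Y$. Expanding $\tilde h^*\alpha_Y\cdot\tilde h^*\beta_Y$ gives $6\alpha_Y\beta_Y=6\alpha\beta+6x_1^*\alpha\cdot x_2^*\beta$.

(b) For integers $a,b$, let $P(a,b)$ be the degree of $ax_1+bx_2\colon Z\to A$. Write the pullback of the class of a point under the addition $A\times A\to A$ as $\sum_i\delta_i$, where $\delta_i$ has K\"unneth type $(i,4-i)$. Then
\[
P(a,b)=\sum_{i=0}^4a^ib^{4-i}\int_Z(x_1,x_2)^*\delta_i.
\]
The class of the diagonal is $\sum_i(-1)^i\delta_i$. So $\delta_2=\sum_{j=1}^6\alpha_j\otimes\alpha_j^\vee$ for dual bases of $H^2(A)$. By (a) the coefficient of $a^2b^2$ in $P$ is $\tr N-6$.

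On the other hand, by \eqref{eq:sum} the quartic form $P$ is invariant under the two-dimensional irreducible representation of $\mathrm{S}_3$. The ring of invariants is generated by $a^2-ab+b^2$ and a cubic. Since $P(1,0)=2$, we get $P=2(a^2-ab+b^2)^2$. Thus $\tr N-6=6$. The other expression for $\tr N$ comes from \eqref{eq:N}.

(c) The class $3\rho^*\alpha-h^*\alpha_Y$ is orthogonal to $h^*e_0$. By the index theorem its square $9\alpha^2-3\alpha_Y^2$ is not positive.
\end{proof}

The proof of the next lemma is given in the Appendix.

\begin{lem}\label{lem:lattice}
Let $\Lambda$ be an even lattice of signature $(1,r-1)$ with $r\le3$, and let $D$ be the absolute value of its determinant. Assume that $12$ is an integral linear combination of squares of elements of $\Lambda$, that $D\le27$ if $r=2$, and that $D\le54$ if $r=3$. Then $\Lambda$ has an element of square $2$, $4$, $6$ or $12$.
\end{lem}

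The complex case of the following proposition is contained in \cite{HJY}.

\begin{prop}\label{prop:necessary}
If $\irr(A)=3$, then $A$ satisfies $(*)$.
\end{prop}
\begin{proof}
Assume first that $\NS(A)$ has rank at least four. Then $A$ is isogenous to $E\times E$, where $E$ is supersingular or $\mathrm{End}(E)$ is an imaginary quadratic order. In the second case $A$ is a product of elliptic curves \cite[Theorem~2]{Kani}. In the first case $p$ is odd by Lemma~\ref{lem:two}. Then $A$ is a quotient of $E\times E$ by $\alpha_p$ \cite{Oort}, and all such quotients have a principal polarization \cite{MB}. So $(*)$ holds in both cases.

Now assume that $\NS(A)$ has rank at most three. Let $\Lambda\subset\NS(A)$ be generated by the $L_j$, and let $r$ be its rank. Since $L_0^2\ge3$, the signature of $\Lambda$ is $(1,r-1)$. By \eqref{eq:N} and Lemma~\ref{lem:trace}, $N$ acts on $\Lambda_\RR$ with trace $12$, and
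\[
Q(\alpha,\beta):=(N(\alpha)-3\alpha)\beta
\]
is positive semidefinite. Let $z\in\Lambda_\CC$ be an eigenvector of $N$ with eigenvalue $\lambda\ne3$. It is not in the kernel of $Q$, so
\begin{equation}\label{eq:eigen}
(\lambda-3)\,z\bar z=Q(z,\bar z)>0.
\end{equation}
Hence all eigenvalues are real. One of them, say $\lambda_0$, is at least $4$, and it has a real eigenvector $z_0$ with $z_0^2>0$.

The space $z_0^\perp$ is negative definite, so it has a basis of eigenvectors $z_i$. Their eigenvalues satisfy $\lambda_i\le3$ by \eqref{eq:eigen}. The class $(z_i)_Y$ is nonzero, because $(z_i)_Ye_j=z_iL_j$ for all $j$. It is orthogonal to $(z_0)_Y$, which has positive square. Therefore $\lambda_iz_i^2=(z_i)_Y^2<0$, that is, $\lambda_i>0$. It follows that
\[
0<\det N\le9\cdot3\quad\text{if }r=2,\qquad 0<\det N\le6\cdot3\cdot3\quad\text{if }r=3.
\]
By \eqref{eq:N} the matrix of $N$ is the product of an integral matrix and the Gram matrix of $\Lambda$. So $D\le\det N$, and Lemma~\ref{lem:lattice} applies. Finally, a divisor of positive square on $A$ is ample up to sign.
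\end{proof}

\section{Construction of rational maps of small degree}\label{sec:construction}

We begin with two direct constructions. Over $\CC$ the first statement is due to \cite{Lee} and \cite{HJY}. The second uses the pencil of curves of genus three from \cite{TY}.

\begin{lem}\label{lem:product}
Let $A=E\times E'$ be a product of elliptic curves which is not in case {\upshape (b)} of Theorem~\ref{thm:main}. Then $\irr(A)\le3$.
\end{lem}
\begin{proof}
Assume that both curves have a point of order three. Then they have equations
\[
y^2+a_1xy+a_3y=x^3,\qquad v^2+b_1uv+b_3v=u^3.
\]
Set $s:=x/u$ and $t:=y/v$. Subtract $s^3$ times the second equation from the first and divide by $v$:
\[
(t^2-s^3)v+(a_1st-b_1s^3)u+(a_3t-b_3s^3)=0.
\]
Here $t^2\ne s^3$, because $y^2/x^3$ is not constant. So $v$ is an affine function of $u$ over $k(s,t)$, and the second equation is a cubic equation for $u$. Hence $[k(A):k(s,t)]\le3$.

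Otherwise $p=3$ and both curves are supersingular, with equations $y^2=x^3-x$ and $v^2=u^3-u$. Set $s:=x-u$ and $t:=y-v$. Then $y+v=(s^3-s)/t$, so $y,v\in k(s,t)$, and again $[k(A):k(s,t)]\le3$.
\end{proof}

\begin{lem}\label{lem:pencil}
If $A$ contains elliptic curves $E,E'$ with $EE'=2$, then $\irr(A)\le3$.
\end{lem}
\begin{proof}
We have $h^0(E+E')=2$ and $h^0(E)=h^0(E')=1$. So $|E+E'|$ is a pencil without fixed components. Resolve its base points, and let $C$ be the generic fiber, a regular curve over $k(t)$. The last exceptional curve dominates the base of the Stein factorization, so that base is rational. Since $h^0(E+E')=2$, it follows that $H^0(C,\O_C)=k(t)$.

The multiplicities $m_i$ of the base points satisfy $\sum m_i^2=4$, and $\deg K_C=\sum m_i$. If there is a single base point of multiplicity two, then $|K_C|$ is a pencil of degree two. Otherwise $C$ has genus three, and the last exceptional curve gives a rational point $P$ of $C$. Then $K_C-P$ has degree three and at least two sections. In both cases $C$ has a nonconstant function $s$ of degree at most three, so $[k(A):k(s,t)]\le3$.
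\end{proof}

For the other surfaces we specialize from characteristic zero, following \cite{CS}. Neither $\irr(A)$ nor the case distinction in Theorem~\ref{thm:main} changes when $k$ is replaced by an algebraically closed extension. We make such replacements freely.

Let $L$ be an ample divisor on $A$. Every polarized abelian variety lifts to characteristic zero \cite{NO}. Hence $(A,L)$ is a specialization of a generic point of the moduli space in characteristic zero. We obtain a complete discrete valuation ring with residue field $k$ and fraction field $\KK$ of characteristic zero, and a polarized abelian scheme $\A$ over it which lifts $(A,L)$. Its geometric generic fiber has Picard number one. The results of \cite{CS} and \cite{HJY} apply to this fiber by the Lefschetz principle. We replace $\KK$ by finite extensions when needed.

Let $\nu$ be the valuation of $\KK(\A)$ defined by the special fiber. Given a subfield $\KK(s,t)\subset\KK(\A)$ of index $n$, let $\nu_0$ be the restriction of $\nu$ to it, and let $k(\nu_0)$ be the residue field of $\nu_0$.

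\begin{lem}\label{lem:ruled}
We have $[k(A):k(\nu_0)]\le n$ and $k(\nu_0)=k(B\times\PP^1)$ for a smooth projective curve $B$. If $\irr(A)>n$, then $B$ is elliptic. In that case the induced map $\pi\colon A\to B$ is a surjective homomorphism for a suitable origin of $B$.
\end{lem}
\begin{proof}
The first assertion is the fundamental inequality for extensions of valuations. In particular $k(\nu_0)$ has transcendence degree two over $k$, so it is transcendental over the residue field of $\KK(s)$. The ruled residue theorem \cite{Ohm} says that it is then a simple transcendental extension of a finite extension of that residue field. If $B$ is rational, then $\irr(A)\le n$. Otherwise the map from $A$ to the Jacobian of $B$ is a homomorphism up to translation, and the last assertions follow.
\end{proof}

\begin{prop}\label{prop:four}
Every abelian surface satisfies $\irr(A)\le4$.
\end{prop}
\begin{proof}
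Every complex Kummer surface has a rational map of degree two to $\PP^2$ (see \cite{Chen} and the proof of \cite[Corollary~D]{CS}). So we may choose $\KK(s,t)$ of index four and fixed by $-1$. Then $k(\nu_0)$ is fixed by $-1$. A surjective homomorphism $A\to B$ is not invariant under $-1$, and the claim follows from Lemma~\ref{lem:ruled}.
\end{proof}

\begin{prop}\label{prop:three}
Assume that $A$ satisfies $(*)$ and is not in case {\upshape (b)} of Theorem~\ref{thm:main}. Then $\irr(A)\le3$.
\end{prop}
\begin{proof}
Take $L$ as in $(*)$. By \cite{HJY} there is a subfield $\KK(s,t)\subset\KK(\A)$ of index three. We use the notation of Section~\ref{sec:triple} for the corresponding map on the generic fiber. Assume $\irr(A)>3$, and let $\pi\colon A\to B$ be as in Lemma~\ref{lem:ruled}.

\medskip
\emph{Step 1. The limit of a general fiber.}
Extend $\nu$ to the Galois closure of $\KK(\A)/\KK(s,t)$. The conjugates $x_1,x_2,x_3$ of the generic point reduce to points $\bar x_1,\bar x_2,\bar x_3$ of $A$ with values in the residue field, and their sum is zero. Each $x_i$ induces an extension of $\nu_0$ to $\KK(\A)$. Each extension occurs as many times as its local degree. The point $\bar x_i$ is generic on $A$ exactly when the induced extension is $\nu$. This is the case for $i=1$.

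Since $A$ is not ruled, $[k(A):k(\nu_0)]$ is $2$ or $3$. If it is $3$, then all $\bar x_i$ are generic and they agree on $k(\nu_0)$. So the points $\pi(\bar x_i)$ coincide and $3\pi(\bar x_1)=0$, which is absurd.

Hence the degree is $2$, and so is the local degree of $\nu$. We may assume that $\bar x_2$ is generic and $\bar x_3$ is not. A quadratic extension is normal, so $\bar x_2=\sigma(\bar x_1)$ for an automorphism $\sigma$ of the variety $A$ with $\sigma^2=1$ and $\pi\sigma=\pi$. Then $\bar x_3=\tau(\bar x_1)$, where $\tau(x):=-x-\sigma(x)$, and $\tau$ is not surjective.

Let $\sigma_0$ be the linear part of $\sigma$. We have $\sigma_0\ne1$ because $\tau$ is not surjective, and $\sigma_0\ne-1$ because $\pi\sigma=\pi$. Therefore
\[
E:=(1+\sigma_0)(A),\qquad E':=(1-\sigma_0)(A)
\]
are elliptic curves. The group scheme $E\cap E'$ is contained in $E[2]$, so $m:=EE'$ divides $4$.

\medskip
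\emph{Step 2. The limit of the Galois closure.}
Let $Z_0$ be the specialization to $A^3$ of the cycle $(x_1,x_2,x_3)_*Z$. It is effective and $\mathrm{S}_3$-invariant, it satisfies \eqref{eq:sum}, and it has degree two over each factor. By Step~1 it contains the surfaces
\[
\{(x,\sigma x,\tau x)\},\qquad\{(x,\tau x,\sigma x)\},\qquad\{(\tau x,x,\sigma x)\}.
\]
Their sum already has degree two over each factor. So they have multiplicity one, and no other component dominates a factor. The image of another component in the first two factors is thus a product of curves $C_1\times C_2$ such that $C_1+C_2$ is a curve. Hence $C_1$ and $C_2$ are translates of one elliptic subgroup of $A$. Let $T_1,\dots,T_q$ be these subgroups, repeated according to the multiplicities in $Z_0$.

We evaluate $\mathrm{pr}_1^*\alpha\cdot\mathrm{pr}_2^*\alpha$ on $Z_0$ for $\alpha\in\NS(A)$. The isogeny $E\times E'\to A$ shows that $\sigma^*$ acts as $1$ on the span of $E,E'$ and as $-1$ on its orthogonal complement. It also shows that $\tau^*\alpha\equiv\frac4m(\alpha E)E'$. So the first of the three surfaces contributes $\frac4m(\alpha E)(\alpha E')-\alpha^2$, and each of the other two contributes $\frac4m(\alpha E)(\alpha E')$.

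Cycle classes are compatible with specialization \cite[Section~20.3]{Fulton}, so we can compute the same number on the geometric generic fiber. That fiber has Picard number one. By \eqref{eq:N} and Lemma~\ref{lem:trace}\,(b), $N(\alpha)=12(\alpha L)L/L^2$ on all of $H^2$. Now Lemma~\ref{lem:trace}\,(a) gives
\begin{equation}\label{eq:limit}
\frac{12}{L^2}(\alpha L)^2=\frac{12}{m}(\alpha E)(\alpha E')+\sum_{j=1}^q(\alpha T_j)^2
\end{equation}
for all $\alpha\in\NS(A)$, and hence for all $\alpha\in\NS(A)_\RR$.

\medskip
\emph{Step 3. The value of $m$.}
If $\alpha L=0$, then $(\alpha E)(\alpha E')\le0$ by \eqref{eq:limit}. So $L,E,E'$ are linearly dependent, and $L$ lies in the span of $E$ and $E'$. Taking $\alpha$ orthogonal to this span, we see that every $T_j$ lies in it. Since $T_j^2=0$, we get $T_j=E$ or $T_j=E'$.

Let $E$ occur $a$ times and $E'$ occur $b$ times. By \eqref{eq:limit} the form $aU^2+\frac{12}mUV+bV^2$ has rank one. Thus $ab=36/m^2$. Since $ab$ is an integer, $m\ne4$. If $m=1$, then $A\cong E\times E'$ and Lemma~\ref{lem:product} applies. If $m=2$, then Lemma~\ref{lem:pencil} applies. Both contradict $\irr(A)>3$.
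\end{proof}

\section{Products of elliptic curves in characteristic three}\label{sec:exception}

In this section we prove the following proposition and then deduce Theorem~\ref{thm:main}.

\begin{prop}\label{prop:exception}
Let $p=3$ and $A=E_1\times E_2$, where exactly one of the elliptic curves $E_1,E_2$ is supersingular. Then there is no rational map $A\dashrightarrow\PP^2$ of degree three.
\end{prop}

Assume that such a map exists, and keep the notation of Section~\ref{sec:triple}. Let $F_i$ be a fiber of the projection $A\to E_i$. Since $\mathrm{Hom}(E_1,E_2)=0$, we have
\[
\Pic(A)=\Pic(E_1)\times\Pic(E_2),\qquad\NS(A)=\mathbb{Z}F_1\oplus\mathbb{Z}F_2.
\]
Set $M_i:=(F_i)_Y$. The three parts of Lemma~\ref{lem:trace} show in turn that the $M_i$ are nef, that $M_1M_2=6$, and that $M_1^2M_2^2\ge9$. The index theorem gives $M_1^2M_2^2\le36$. After exchanging the factors if necessary, $M:=M_1$ satisfies
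\[
1\le\mu:=M^2\le6.
\]

\begin{lem}\label{lem:KM}
$K_YM\le-3$.
\end{lem}
\begin{proof}
Let $G_i$ be the total transforms of the exceptional curves of $\rho$, so that $K_X=\sum G_i$. Since $N(F_1)\equiv6F_1+\mu F_2$, we can write
\[
h^*M\equiv\rho^*(6F_1+\mu F_2)-\sum a_iG_i.
\]
From $(h^*M)^2=3\mu$ we get $\sum a_i^2=9\mu$. If $F_1$ is chosen through $\rho(G_i)$, then $\rho^*F_1-G_i$ is effective. Since $h^*M$ is nef, $0\le a_i\le\mu$. Hence $\sum a_i\ge9$.

The morphism $h$ is separable. Its ramification divisor $R=K_X-h^*K_Y$ is effective, and
\begin{equation}\label{eq:R}
R\cdot\rho^*F_1=-K_YM,\qquad R\cdot h^*M=\sum a_i-3K_YM.
\end{equation}
We claim that $\Gamma\cdot h^*M\le6\,\Gamma\cdot\rho^*F_1$ for every component $\Gamma$ of $R$. This is clear if $h$ contracts $\Gamma$.

Otherwise $\Gamma$ is the strict transform of a curve of $\overline X$ along which $\overline X\to Y$ is not \'etale. Regard $\overline X$ as the quotient of $Z$ by the stabilizer of $x_1$, and choose a curve $\widetilde\Gamma\subset Z$ over that curve. The inertia group of $\widetilde\Gamma$ is not contained in this stabilizer, and it acts trivially on $\widetilde\Gamma$. So $x_1$ agrees on $\widetilde\Gamma$ with one of $x_2,x_3$, and by \eqref{eq:sum} the other one equals $-2x_1$ there. Lemma~\ref{lem:trace}\,(a) gives
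\[
\widetilde\Gamma\cdot\tilde h^*M=(1+1+4)\,\widetilde\Gamma\cdot x_1^*F_1,
\]
which proves the claim. Note that no tameness is needed here.

Now \eqref{eq:R} yields $\sum a_i-3K_YM\le-6K_YM$. Thus $-3K_YM\ge9$.
\end{proof}

\begin{lem}\label{lem:ruling}
There are generators $s,t$ of $k(Y)$ such that $t$ has degree two on a general fiber of $A\to E_1$.
\end{lem}
\begin{proof}
It is enough to find a pencil of rational curves $\Phi$ on $Y$ with $M\Phi\le2$, which becomes a ruling $t$ after blowing up. Indeed, $M\Phi$ is then the degree of $t$ on a general fiber of $A\to E_1$. It is positive because $M$ is big, and it is not $1$ because the fiber is elliptic.

Contract $(-1)$-curves orthogonal to $M$ as long as possible. We get a smooth surface $Y'$ with canonical divisor $K$ and a nef and big divisor, again denoted by $M$. The numbers $M^2$ and $KM$ are unchanged.

Assume that $K+M$ is not nef. By the cone theorem it is negative on a $K$-negative extremal ray, and this ray is not spanned by a $(-1)$-curve. So either $Y'$ is a Hirzebruch surface and $M$ has degree one on a fiber, or $Y'=\PP^2$ and $\deg M\le2$. We take the ruling or a pencil of lines.

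Assume that $K+M$ is nef. The number $(K+M)M$ is even, and it is at most $\mu-3\le3$ by Lemma~\ref{lem:KM}. If it is $0$, then $M\equiv-K$ by the index theorem. Since $K^2=\mu\le6$, the surface $Y'$ has a ruling, and its fibers satisfy $M\Phi=2$. If it is $2$, then $\mu\ge5$, and the index theorem gives $(K+M)^2\le4/\mu<1$. So $\Phi:=K+M$ is nef with $\Phi^2=0$ and $K\Phi=-2$. Hence $|\Phi|$ is a ruling, and $M\Phi=2$.
\end{proof}

The field $k(t)$ is algebraically closed in $k(A)$. Otherwise $s$ would generate $k(A)$ over a cubic extension of $k(t)$, and $A$ would be ruled. Let $C$ be the regular projective curve over $k(t)$ with function field $k(A)$. Then $s$ is a function of degree three on $C$.

\begin{lem}\label{lem:normal}
After a change of the origins and a M\"obius transformation of $t$, the curves $E_1$ and $E_2$ have equations $y^2=f(x)$ and $v^2=g(u)$ with monic cubics $f,g$, and one of the following holds:
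\begin{enumerate}[\upshape (i)]
\item $u=tx$;
\item $u=cx+t$ for some $c\in k^*$.
\end{enumerate}
Moreover, $C$ has genus four.
\end{lem}
\begin{proof}
The function $t$ defines a pencil without fixed components in some $|\mathcal L_1\boxtimes\mathcal L_2|$, where $\deg\mathcal L_2=2$. Put $b:=\deg\mathcal L_1$. The system $|\mathcal L_2|$ gives a double cover $A\to E_1\times\PP^1$ branched along four curves $H_j=E_1\times\{\epsilon_j\}$. Our pencil is the pullback of a pencil on $E_1\times\PP^1$, whose base scheme has length $2b$. The generic member of the latter pencil is integral, so it is the graph of a morphism $\psi\colon E_{1,k(t)}\to\PP^1$ of degree $b$. We have $b\ne0$ because $k(t)$ is algebraically closed in $k(A)$. Hence $b\ge2$.

Restricting the pencil to $H_j$, we get
\[
\psi^*\epsilon_j=B_j+P_j.
\]
Here $B_j$ is the intersection of $H_j$ with the base scheme, and it is defined over $k$. The divisor $P_j$ is either zero or the generic fiber of a nonconstant map $E_1\to\PP^1$. In the second case it is a single reduced closed point of degree at least two. The $H_j$ are disjoint, so $\sum\deg B_j\le2b$.

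The double cover $C\to E_{1,k(t)}$ is branched at the points of odd multiplicity in $\sum\psi^*\epsilon_j$. Therefore
\begin{equation}\label{eq:branch}
\deg K_C\ge\sum\deg P_j=4b-\sum\deg B_j\ge2b.
\end{equation}
This double cover and $s$ have coprime degrees. So they map $C$ birationally onto a curve of bidegree $(2,3)$ in $E_{1,k(t)}\times\PP^1$. That curve has arithmetic genus four. Hence $\deg K_C\le6$ and $b\le3$.

If $b=3$, then equality holds throughout \eqref{eq:branch}. So $\sum\deg B_j=6$ and every $B_j$ is divisible by two. Then $\deg B_j=2$ and $\deg P_j=1$ for some $j$, which is impossible.

Thus $b=2$. Since $\deg K_C<8$, some $\psi^*\epsilon_j$ equals $2o$ for a point $o\in E_1(k)$. Take $o$ as the origin of $E_1$, and take the point over $\epsilon_j$ as the origin of $E_2$. In Weierstrass coordinates the pencil lies in $\langle1,x,u,xu\rangle$. The condition along $H_j=\{u=\infty\}$ says that the coefficient of $xu$ vanishes. So we have a pencil of lines in the $(x,u)$-plane. If its center is a finite point, we move it to $(0,0)$ and get (i). Otherwise we get (ii), because $t$ depends on both $x$ and $u$.

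For the three roots $\epsilon_j$ of $g$, the divisor $\psi^*\epsilon_j$ is reduced unless (i) holds, $\epsilon_j=0$ and $f(0)=0$. So $C$ has genus four unless (i) holds with $f(0)=g(0)=0$. In that case the pencil on $A$ has class $2F_1+2F_2$ and two base points of multiplicity two. Since $(2F_1+2F_2)^2=8$, blowing up these two points resolves it. Every divisor on the blowup has even degree on $C$. This contradicts the existence of $s$.
\end{proof}

The proof of the next lemma is also in the Appendix.

\begin{lem}\label{lem:quadric}
Let $\mathbb{F}$ be a field of characteristic different from two, and let $a\in\mathbb{F}^*$ and $b\in\mathbb{F}$. Let $f,g$ be monic cubics, and write
\[
a^3f(x)-g(ax+b)=q_2x^2+q_1x+q_0.
\]
Assume that $y^2=f(x)$, $v^2=g(ax+b)$ define an integral curve whose regular projective model has field of constants $\mathbb{F}$, genus four, and a function of degree three. Then $a(q_1^2-4q_0q_2)$ is a square in $\mathbb{F}$, possibly zero.
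\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:exception}]
We apply Lemma~\ref{lem:quadric} over $k(t)$ to the two cases of Lemma~\ref{lem:normal}. Write
\[
f=x^3+f_2x^2+f_1x+f_0,\qquad g=u^3+g_2u^2+g_1u+g_0.
\]
In characteristic three, $f_2$ and $g_2$ are the Hasse invariants. So exactly one of them vanishes.

In case (i) we have $q_2=t^2(f_2t-g_2)$, $q_1=t(f_1t^2-g_1)$ and $q_0=f_0t^3-g_0$. Hence $t\Delta(t)$ is a square, where
\[
\Delta(t):=(f_1t^2-g_1)^2-4(f_2t-g_2)(f_0t^3-g_0).
\]
A nonzero square has even degree and even order at $t=0$. So the coefficient of $t^4$ and the constant term of $\Delta$ both vanish:
\[
f_1^2=4f_0f_2,\qquad g_1^2=4g_0g_2.
\]
If $f_2=0$, then $f=x^3+f_0$ is a cube and $E_1$ is singular. The case $g_2=0$ is excluded in the same way.

In case (ii), since $p=3$, we have
\[
q_2=c^2(cf_2-g_2),\qquad q_1=c^3f_1-c(2g_2t+g_1),\qquad q_0=c^3f_0-g(t).
\]
Here $q_2$ is a nonzero constant. So $q_1^2-4q_0q_2$ has degree three in $t$, and $c(q_1^2-4q_0q_2)$ is not a square. Both cases are impossible.
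\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma~\ref{lem:two} gives (a), and it shows that $\irr(A)\ge3$ for all other $A$. Proposition~\ref{prop:four} gives $\irr(A)\le4$. Now (b) follows from Proposition~\ref{prop:exception}, and (c) follows from Propositions~\ref{prop:necessary} and~\ref{prop:three}.
\end{proof}

\begin{rem}\label{rem:jump}
Let $E_c$ be the curve $y^2=x^3+cx^2-x$, which is smooth when $2(c^2+4)\ne0$. In characteristic three it is supersingular only for $c=0$. So $\irr(E_c\times E_1)$ equals $3$ for $c\ne0$ and $4$ for $c=0$. The surface $E_0\times E_1$ also has a smooth model over $\mathbb{Z}_{(3)}$. Its geometric generic fiber has degree of irrationality three by \cite{HJY,Lee}. This proves Corollary~\ref{cor:jump}.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:lattice}]
Let $v\in\Lambda$ have the least positive square, and put $m:=v^2$. If $r=1$, then $m$ divides $12$ and we are done. So assume $r\ge2$ and $m\ge8$.

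By a theorem of Davenport \cite{Davenport}, an indefinite ternary quadratic form whose matrix has determinant $\pm D\ne0$ takes a positive value at most $(27D/4)^{1/3}$ at an integral point. If $r=3$, this gives $m^3\le27\cdot54/4<8^3$, a contradiction.

Let $r=2$. The vector $v$ is primitive, so it is part of a basis $v,w$. Replacing $w$ by $\pm w+nv$, we may assume $m/2\le vw\le m$. Since
\[
D=(vw)^2-mw^2>0,
\]
we have $w^2<m$, and hence $w^2\le0$. If $w^2\le-2$, then $D\ge16+16>27$. So $w^2=0$ and $vw\le5$. Thus $(m,vw)$ is $(8,4)$, $(10,5)$ or $(8,5)$. In the first two cases all squares in $\Lambda$ are divisible by $m$, which does not divide $12$. In the last case $(2v-w)^2=12$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quadric}]
Let $C$ be the regular model. In $\PP^3$ with coordinates $(w:x:y:v)$, consider the scheme defined by
\[
a^3y^2-v^2=q_2x^2+q_1xw+q_0w^2,\qquad y^2w=w^3f(x/w).
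\]
It meets $\{w=0\}$ in a finite set, and its affine part is the given curve. So it is an integral complete intersection of arithmetic genus four with normalization $C$. Since $C$ has genus four, the two curves coincide. Hence $C$ is canonically embedded and lies on a unique quadric. The determinant of this quadric is $a^3(q_1^2-4q_0q_2)/4$.

Let $s$ be a function of degree three on $C$, with polar divisor $T$. By Riemann--Roch, $h^0(K_C-T)=h^0(T)\ge2$. Choose independent $\eta_1,\eta_2\in H^0(K_C-T)$. Then $\eta_1,\eta_2,s\eta_1,s\eta_2$ are linear forms on $\PP^3$, and the quadratic form
\[
\eta_1\cdot(s\eta_2)-\eta_2\cdot(s\eta_1)
\]
vanishes on $C$. It is nonzero by unique factorization, because $\eta_1$ is proportional neither to $\eta_2$ nor to $s\eta_1$. It is obtained from $X_1X_4-X_2X_3$ by a linear substitution, so its determinant is a square. Rescaling a form in four variables multiplies the determinant by a fourth power, and the lemma follows.
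\end{proof}

\end{document}
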